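\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exmp}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
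\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Deflt}{Def_{lt}}

\begin{document}

\title[The SYZ conjecture without multiples]{The SYZ conjecture without multiples for irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J42}
\keywords{Singular symplectic varieties, lagrangian fibrations, SYZ conjecture, global generation}

\begin{abstract}
Let $L$ be a non-trivial nef isotropic line bundle on an irreducible symplectic variety $X$ with $b_2(X)\geq5$, possibly singular and non-projective. We prove that $L$ itself is pulled back from the base of a lagrangian fibration, and that $L$ is globally generated if the smooth locus of $X$ has cyclic fundamental group. If this group is trivial and $L$ is indivisible in the class group, then $L$ is the pullback of $\sO_{\P^n}(1)$. Examples show that irreducibility and cyclicity cannot be dropped.
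\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A lagrangian fibration on a compact symplectic variety produces line bundles that are nef and isotropic for the Beauville--Bogomolov--Fujiki form $q$. The SYZ conjecture asks for a converse. In the singular setting it reads as follows (cf.\ \cite{OR}).

\begin{conjecture}
For every non-torsion nef line bundle $L$ with $q(L)=0$ on a primitive symplectic variety, some positive power of $L$ is the pullback of a very ample line bundle under a lagrangian fibration.
\end{conjecture}

Onorati and R\'ios Ortiz \cite[Theorem~A]{OR} prove a sharper statement for locally trivial deformations of singular moduli spaces of sheaves on K3 surfaces: if $L$ is primitive, then $L=f^*\sO_{\P^n}(1)$, so that no power is needed. Their introduction also reports results of Buelli and of Nanni for further deformation types.

For smooth varieties the sharper statement is now known in every deformation type. Semiampleness is proved in \cite{EM,OAIa}, the base is identified in \cite{Hwang,OAIb}, and multiple fibres, which obstruct the primitivity of $f^*\sO(1)$, are excluded in \cite{Kim,KOS,KV}. For projective singular varieties, the conjecture follows from the generalised abundance theorem \cite{OAIc}. That theorem says nothing about which power of $L$ is needed.

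Our main result removes the power, with no assumption on the deformation type.

\begin{thmA}[Section~\ref{section:proof A}]
Let $X$ be an irreducible symplectic variety of dimension $2n$ with $b_2(X)\geq5$. Let $L$ be a non-trivial nef line bundle on $X$ with $q(L)=0$.
\begin{enumerate}
\item There are a lagrangian fibration $f\colon X\to B$ and an ample line bundle $\sO_B(1)$ such that $L=f^*\sO_B(1)$.
\item If $\pi_1(X_\reg)$ is cyclic, for instance trivial, then $L$ is globally generated.
\item If $X_\reg$ is simply connected and $L$ is not a proper power in the group $\Cl(X)$ of reflexive sheaves of rank one, then $B=\P^n$ and $L=f^*\sO_{\P^n}(1)$.
\end{enumerate}
\end{thmA}

When $X$ is locally factorial, the condition on $L$ in (3) just says that $L$ is primitive. Part (3) contains \cite[Theorem~A]{OR} (see Remark~\ref{rem:OR}). Parts (1) and (2) also apply when the base is singular.

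Theorem~A is read off from a description of the section ring of $L$.

\begin{thmB}[Theorem~\ref{thm:quotient} and Proposition~\ref{prop:weights}]
Let $X$ and $L$ be as in Theorem~A. There are positive integers $a_0,\dots,a_n,\ell$ and a finite group $G\subset\GL_{n+1}(\C)$, acting freely in codimension one and preserving the grading $\deg x_i=a_i$, such that
\[ \bigoplus_{k\geq0}H^0(X,L^k)\cong\C[x_0,\dots,x_n]^G, \]
with $H^0(X,L^k)$ in degree $k\ell$. Moreover, every $a_i$ divides $\ell$, and the $(\ell/a_i)$-th power of each element of $G$ fixes the variables of degree $a_i$.
\end{thmB}

The last sentence is what removes the power of $L$. We obtain it by writing $\chi(X,L)=n+1$ as an average of sums of at most $n+1$ roots of unity.

To prove the first part, we deform $(X,L)$ without changing the ring until a second lagrangian fibration appears. A general fibre of this fibration is an abelian variety that is finite over $B$. We then use it to study the cotangent bundle of the affine cone over $B$.

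Several ingredients have precedents. For smooth $X$, deformations with fixed base and the abelian cover given by a second fibration appear in \cite{OAIb}. So does the use of Euler characteristics to exclude stabilisers (see also \cite{Liu}). Our formula for higher direct images is a variant of results of Matsushita \cite{Mat} and Ou \cite{Ou}. Theorem~\ref{thm:cone} is a singular analogue of theorems of Debarre \cite{Deb} and Hwang--Mok \cite{HM} on smooth images of abelian varieties. Its proof uses affine closures of cotangent bundles, on which see \cite{FL}, and the recent solution of Gurjar's conjecture \cite{FC,LS}.

Finally, we show that the two natural strengthenings of Theorem~A are false.

\begin{thmC}[Examples~\ref{ex:Kummer} and \ref{ex:torus}]\leavevmode
\begin{enumerate}
\item There is an irreducible symplectic fourfold $X$ with $b_2(X)=7$ and $\pi_1(X_\reg)=(\Z/3)^2$ carrying a nef isotropic line bundle that is not globally generated.
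\item There is a primitive symplectic sixfold with $b_2=6$ carrying a non-torsion nef isotropic line bundle that is non-trivial on the general fibre of the associated lagrangian fibration.
\end{enumerate}
\end{thmC}

The existence of $L$ forces $b_2(X)\geq4$, so Theorem~A leaves out only the case $b_2(X)=4$, which we do not settle. The hypothesis $b_2(X)\geq5$ is used only in Lemma~\ref{lem:second}. We do not claim that $\sO_B(1)$ is very ample in part (2).

\subsection*{Structure of the paper}
Section~\ref{section:prelim} states the results that we quote and fixes the notation for cones. Section~\ref{section:abelian} treats cones covered by abelian varieties. In Section~\ref{section:lagr} we apply this to lagrangian fibrations. Theorems~A and B are completed in Section~\ref{section:main}, and Theorem~C is proved in Section~\ref{section:examples}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section:prelim}

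\subsection{Symplectic varieties}
We use the terminology of \cite[Sections~1 and 2]{OR}. A compact K\"ahler symplectic variety $(X,\sigma)$ of dimension $2n$ is \emph{primitive} if $H^1(X,\sO_X)=0$ and $\sigma$ spans the reflexive $2$-forms. It is \emph{irreducible} if $\sigma$ generates the algebra of reflexive forms on every finite quasi-\'etale cover. In the latter case $\chi(X,\sO_X)=n+1$. Since $\chi(X,L)$ depends only on $q(L)$ \cite[Corollary~5.16]{BL}, we then have
\begin{equation}\label{eq:chi}
\chi(X,L)=n+1\qquad\text{whenever }q(L)=0.
\end{equation}

We use freely the local Torelli theorem for the smooth space $\Deflt(X,L)$, and the fact that $X$ is projective if it has a line bundle of positive square \cite{BL}. Being $\Q$-factorial, terminal and irreducible symplectic is preserved by small locally trivial deformations \cite[Proposition~1.3]{OR}.

In the next four theorems, $X$ is a primitive symplectic variety of dimension $2n$.

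\begin{thm}\label{thm:fibr}
Let $f\colon X\to B$ be a surjective morphism with connected fibres onto a normal projective variety with $0<\dim B<2n$.
\begin{enumerate}
\item \textup{(\cite[Theorem~2.8]{KL})} The morphism $f$ is a lagrangian fibration, and $B$ is $\Q$-factorial of dimension $n$ and Picard rank one. The general fibre is an abelian variety in $X_\reg$. Every component of every fibre has dimension $n$ and meets $X_\reg$.
\item \textup{(\cite[Theorems~A.1 and A.2]{EFGMS})} Let $L$ be the pullback of an ample line bundle on $B$. Near the reference point of $\Deflt(X,L)$, all direct images of the universal line bundle are locally free, hence commute with base change.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section~7, in particular Proposition~7.7]{LMP}}]\label{thm:walls}
Assume that $X$ is projective, $\Q$-factorial and terminal, with $b_2(X)\geq5$. Then its nef cone is cut out in the closed positive cone by classes $D\in\Pic(X)$ with $-N\leq q(D)<0$. The constant $N$ depends only on the locally trivial deformation class of $X$.
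\end{thm}

\begin{thm}\label{thm:semiample}
A nef isotropic line bundle $L$ on $X$ is semiample in each of the following cases:
\begin{enumerate}
\item $X$ is projective;
\item $L$ has Iitaka dimension at least $n$.
\end{enumerate}
\end{thm}

For (1), the main theorem of \cite{OAIc} shows that a nef line bundle on a projective klt variety with trivial canonical class is numerically equivalent to a semiample $\Q$-divisor. This suffices because $H^1(X,\sO_X)=0$. In (2) the bundle $L$ is nef and abundant, and the assertion is Kawamata's theorem in its K\"ahler form \cite[Section~4]{Fuj11}.

\begin{thm}\label{thm:Kollar}
Let $f\colon X\to B$ be a lagrangian fibration. Let $\cM$ be a reflexive sheaf of rank one with $\cM^{[m]}\cong f^*H$, for some $m>0$ and $H\in\Pic(B)$. Then the sheaves $R^jf_*\cM$ are torsion free. If $H$ is ample, then $H^i(B,R^jf_*\cM)=0$ for all $i>0$.
\end{thm}

These are Koll\'ar's theorems in the K\"ahler form of \cite[Corollary~1.5]{Mts} and \cite[Theorem~1.3]{Fuj16}. They are applied on a log resolution $\mu\colon Y\to X$, where $\cM=R\mu_*\sO_Y(K_Y+\lceil\mu^*\cM\rceil)$.

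We also need a local fact. Reflexive forms on a klt variety can be pulled back functorially along every morphism from a smooth variety \cite{Keb}. In particular they can be restricted to the smooth locus of any subvariety.

\begin{lem}\label{lem:rank}
Let $W$ be a variety of dimension $2d$ with symplectic singularities, and let $\Lambda\subset W$ be a subvariety of codimension $c$. The restriction of the symplectic form to $\Lambda$ has generic rank at least $2(d-c)$. The inequality is strict if $\Lambda\cap W_\reg=\emptyset$.
\end{lem}
\begin{proof}
By \cite[Theorem~2.3]{Kal}, $W$ is stratified by smooth subvarieties on which the form restricts to a symplectic form, with open stratum $W_\reg$. If the generic point of $\Lambda$ lies in a stratum of dimension $2d-2s$, the rank is at least $2\dim\Lambda-(2d-2s)=2(d-c)+2s$.
\end{proof}

\subsection{Cones}\label{section:cones}
A \emph{cone} is a variety $C=\Spec R$ of dimension $n+1\geq2$, where $R=\bigoplus_{k\geq0}R_k$ is a finitely generated normal graded domain with $R_0=\C$. We write $o$ for the vertex, $C^\times=C\setminus\{o\}$, and $C^\circ$ for the smooth locus of $C^\times$. We put $B=\Proj R=C^\times/\Gm$. The group $\Cl(C)$ is torsion if and only if $\Cl(B)_\Q$ has dimension one. A \emph{cover of cones} is a finite surjective $\Gm$-equivariant morphism.

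For an equivariant coherent sheaf $\cF$ on $C^\times$, we let $\cF_k$ be the sheaf on $B$ of its sections of weight $k$. This is an exact functor of $\cF$. With $\eu$ the Euler vector field, we put
\[ T_\hor=T_{C^\times}/\sO\eu,\qquad \Omega^j_\hor=\ker\bigl(\iota_\eu\colon\Omega^{[j]}_{C^\times}\to\Omega^{[j-1]}_{C^\times}\bigr). \]
The forms $d\log h$, with $h\in R$ homogeneous of positive degree, split off $\sO\eu$ locally. Hence these sheaves are reflexive, and $\iota_\eu$ identifies $\omega_{C^\times}$ with $\Omega^n_\hor$.

\begin{thm}[\cite{FC}; see also \cite{LS}]\label{thm:Gurjar}
A normal complex analytic germ that is the image of a smooth germ under a finite surjective map is a quotient singularity.
\end{thm}

\begin{lem}\label{lem:linear}
Suppose that the cone $C$ has a quotient singularity at $o$. Then there are positive integers $a_0,\dots,a_n,\ell$ and a finite group $G\subset\GL_{n+1}(\C)$, acting freely in codimension one and preserving the grading $\deg x_i=a_i$, such that $R\cong\C[x_0,\dots,x_n]^G$ with $R_k$ in degree $k\ell$.
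\end{lem}
\begin{proof}
The group $G=\pi_1(C^\circ)$ can be computed near $o$, so it is finite. Normalise $C$ in the universal cover of $C^\circ$. For some $\ell>0$, the action $(t,z)\mapsto t^\ell\cdot z$ on $C$ lifts to this normalisation and commutes with $G$. We obtain a cone that is smooth at its vertex, so its ring is a polynomial ring. As variables, take a basis of a graded $G$-stable complement of $\mathfrak m^2$ in the maximal ideal $\mathfrak m$ of the vertex.
\end{proof}

\subsection{Affine closures}

\begin{lem}\label{lem:closure}
Let $U$ be a smooth quasi-affine variety with a nowhere vanishing form $\Omega$ of top degree. Suppose that $\sO(U)$ has a finitely generated subalgebra such that $\Omega$ has no pole along any divisorial valuation that is non-negative on this subalgebra. Then $\sO(U)$ is finitely generated. Its spectrum has canonical singularities and contains $U$ with complement of codimension at least two.
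\end{lem}
\begin{proof}
Enlarge the subalgebra so that its spectrum $W'$ is normal and contains $U$ as an open subset. On a resolution of $W'$ that is an isomorphism over $U$, the canonical divisor $\divv\Omega$ is effective and disjoint from $U$. By \cite{BCHM} the resolution has a canonical model over $W'$, on which $\divv\Omega$ is ample. The complement $W''$ of this divisor is affine, has canonical singularities and contains $U$.

Let $D$ be the reduced divisorial part of $W''\setminus U$. Again by \cite{BCHM}, the algebra $\bigoplus_m\sO_{W''}(mD)$ is finitely generated. Its $\Proj$ is a small modification of $W''$ on which the strict transform of $D$ is ample. The complement of that divisor is affine and canonical, and it contains $U$ with complement of codimension at least two. So it equals $\Spec\sO(U)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cones covered by abelian varieties}\label{section:abelian}

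Let $A$ be an abelian variety of dimension $n$ with an ample line bundle $M$, and let $\widehat A$ be the complement of the zero section in $\Tot(M^{-1})$. This section is devoted to the following result.

\begin{thm}\label{thm:cone}
Let $C$ be a cone and let $\pi\colon\widehat A\to C^\times$ be a finite surjective equivariant morphism. Assume that:
\begin{enumerate}
\item[(a)] $\pi$ is ramified along a divisor;
\item[(b)] $\Cl(C')$ is torsion for every quasi-\'etale cover of cones $C'\to C$.
\end{enumerate}
Then $C$ has a quotient singularity at its vertex.
\end{thm}

\subsection{Notation}\label{section:notation}
Put $d=n+1$ and $\cA=\sO(T^*C^\circ)$. This algebra is graded by the \emph{degree} along the fibres and by the \emph{weight} for $\Gm$. Let $\theta$ be the Liouville form, and let $\tau\in\cA$ be the function defined by $\eu$. The function field of $T^*\widehat A$ is a finite extension of that of $T^*C^\circ$, compatibly with $\theta$, $\tau$ and both gradings.

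The $\Gm$-invariant vector fields on $\widehat A$ form a vector bundle $\cT$ on $A$. It is an extension of $T_A$ by $\sO_A\eu$, so it is nef. Put $N=\Tot(\cT^*)$. The hypersurface $\{\tau=0\}\subset N$ is $T^*A=A\times H^0(A,\Omega^1_A)$, and $\{\tau=1\}$ is the bundle of connections on $M$. Let $\overline N$ be the fibrewise projective completion of $N$, and put
\[ Q^\circ=N\times_A\Tot(M^{-1})\ \subset\ Q=\overline N\times_A\Tot(M^{-1}). \]
Then $Q$ is proper over $C$. Let $Z\subset Q$ be the preimage of the zero section of $M^{-1}$, and let $H_\infty=Q\setminus Q^\circ$. We have $T^*\widehat A=Q\setminus(Z\cup H_\infty)$. The volume form $(d\theta)^d$ is invariant under $\Gm$ and under translations in the fibres of $N$, so
\begin{equation}\label{eq:div}
\divv_Q\bigl((d\theta)^d\bigr)=-Z-(d+1)H_\infty.
\end{equation}

Finally, let $\wt\pi\colon\wt C\to C$ be the Galois closure of $\pi$, with group $\Gamma$. Since $\wt C^\times$ is the normalisation of a component of a fibre power of $\widehat A$, the group $\Gm$ acts freely on it and commutes with $\Gamma$. Put $\wt A=\wt C^\times/\Gm$, and let $a\colon\wt A\to A$ be the induced finite map. The line bundle $(a\gamma)^*M$ does not depend on $\gamma\in\Gamma$, and we denote it and its pullbacks by $M$.

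\subsection{Some preliminary results}

\begin{lem}\label{lem:epsilon}
For every $\varepsilon>0$ there is a finitely generated subalgebra $\cA_\varepsilon\subset\cA$ with the following property. Every divisorial valuation $v$ of $\C(Q)$ that is non-negative on $\cA_\varepsilon$ has a centre on $Q$ and satisfies $v(H_\infty)\leq\varepsilon\,v(Z)$.
\end{lem}
\begin{proof}
As $\cT$ is nef and $M$ is ample, there are $j,k>0$ with $j/k\leq\varepsilon$ such that $\Sym^k\cT\otimes M^j$ is globally generated. Its sections are functions on $T^*\widehat A$. Through the codifferential of $\pi$ they become regular functions on the finite cover $\widehat A\times_CT^*C^\circ$ of $T^*C^\circ$, so they are integral over $\cA$.

Choose $\cA_\varepsilon\supset R$ over which they are integral. Then $v$ has a centre on $Q$, by properness. If $v(H_\infty)>0$, one of these functions has divisor $jZ-kH_\infty$ near the generic point of the centre. Hence $jv(Z)-kv(H_\infty)\geq0$.
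\end{proof}

The ramification of $\pi$ is used in the next lemma.

\begin{lem}\label{lem:negative}
The algebra $\cA$ contains a non-zero homogeneous element of negative weight.
\end{lem}
\begin{proof}
\emph{Step 1: a nef bundle.} For $\gamma\in\Gamma$, regard $(a\gamma)^*\cT$ as a sheaf of $\Gm$-invariant rational vector fields on $\wt C$. On a suitable $\Gamma$-equivariant resolution $A^\sharp\to\wt A$, the sum $\cE$ of the pullbacks of these sheaves is locally free. It is $\Gamma$-equivariant and nef. In codimension one on $\wt C$, its sections are regular sections of $\wt\pi^*T_C$.

The section $\eu$ of $\cE$ vanishes nowhere, as one sees by pairing it with the forms $d\log h$. The quotient $\cE/\sO\eu$ is generated by the $\Gamma$-stable space $U$ spanned by the lifts, under all the maps $a\gamma$, of the invariant vector fields of $A$.

Let $Y=\P(\cE)$ be the bundle of rank one quotients, and let $H=\P(\cE/\sO\eu)\in|\sO_Y(1)|$ be the zero divisor of $\tau$. The space $U$ defines a morphism $\varphi\colon H\to\P(U)$ whose image is irreducible and lies in no hyperplane. Put $\rho=\dim\varphi(H)$.

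\emph{Step 2: two estimates.} Let $\cG$ be a sufficiently ample line bundle on $Y$. As $\sO_Y(1)$ is nef, $H^1(Y,\cG(k))=0$ for all $k\geq0$. Therefore
\[ h^0(Y,\cG(k))\geq\sum_{i=1}^kh^0(H,\cG(i)). \]
Since $M$ is big on $A^\sharp$, the bundle $\cG$ embeds in $\sO_Y(k_0)\otimes M^b$ for some $k_0$ and $b$. Fix such a $b$. Then $h^0(Y,\sO_Y(k)\otimes M^b)$ grows at least like $k^{\rho+1}$.

On the other hand, let $\cF$ be a coherent sheaf supported on a closed set $Y'$ with $\dim\varphi(Y'\cap H)<\rho$, where $\dim\emptyset=-1$. Then
\begin{equation}\label{eq:growth}
h^0(Y,\cF(k))=O(k^\rho).
\end{equation}
Indeed, we may assume that $\cF$ is torsion free on an irreducible $Y'$. The case $Y'\subset H$ is clear. Otherwise, multiplication by $\tau$ gives $h^0(\cF(k))\leq h^0(\cF(k-1))+h^0(\cF(k)|_H)$, and we sum over $k$.

\emph{Step 3: the centres.} By (a), the branch locus of $\wt\pi$ contains an invariant prime divisor $\Delta$. Let $D\subset\wt C^\times$ be a prime divisor over $\Delta$, and let $\overline D\subset A^\sharp$ be the corresponding divisor. Some $\gamma\in\Gamma\setminus\{1\}$ fixes $D$ pointwise. Let $v_D$ be the valuation defined by the divisor $D\times_CT^*C^\circ$ of $\wt C\times_CT^*C^\circ$, and let $Y_D$ be its centre on $Y$. We claim that $\dim\varphi(Y_D\cap H)<\rho$.

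The element $\gamma$ acts trivially on the fibres of $\wt\pi^*T_C$ over $D$. So, for every section $s$ of $\cE$ near the generic point of $\overline D$, we have
\[ v_D(s)\geq0,\qquad v_D(\gamma s-s)>0,\qquad v_D(\tau)=0. \]
Hence $Y_D$ lies in the closed subbundle of $Y|_{\overline D}$ defined by the vanishing of $(\gamma-1)\cE|_{\overline D}$. In particular, all elements of $(\gamma-1)U$ vanish on $\varphi(Y_D\cap H)$.

It remains to see that $(\gamma-1)U\neq0$. Otherwise, for every $\delta\in\Gamma$, the maps $a\delta\gamma$ and $a\delta$ have the same differential. They agree on $\overline D$, so they are equal. The two corresponding maps $\wt C^\times\to\widehat A$ then differ by a constant in $\Gm$ and agree on $D$, so they are equal too. Thus $\gamma$ fixes every conjugate of $\C(\widehat A)$, which contradicts $\gamma\neq1$. The claim is proved.

\emph{Step 4: conclusion.} By (b) there is a homogeneous $h\in R$ of weight greater than $b$ whose zero set is the closure of $\Delta$. Apply \eqref{eq:growth} to a large fixed infinitesimal neighbourhood of $\bigcup_DY_D$. For $k\gg0$ we obtain a non-zero section $\Psi$ of $\sO_Y(k)\otimes M^b$ with $v_D(\Psi)\geq v_D(h)$ for every $D$ over $\Delta$. Then $\Psi/h$ is a function of negative weight on the normal variety $\wt C\times_CT^*C^\circ$, and it is regular in codimension one. Its norm is the required element of $\cA$.
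\end{proof}

\begin{prop}\label{prop:W}
The algebra $\cA$ is finitely generated. The variety $W=\Spec\cA$ has symplectic singularities with respect to $d\theta$, and $W\setminus T^*C^\circ$ has codimension at least two.
\end{prop}
\begin{proof}
Let $\Phi$ be given by Lemma~\ref{lem:negative}. On $Q$ we have $\divv\Phi=-jZ+D_+-D_-$, where $j\geq1$ and $D_\pm$ are effective divisors pulled back from $\overline N$. Locally $(Q,Z)$ is the product of $\overline N$ with $(\mathbb A^1,0)$, so $(Q,Z+\delta D_+)$ is log canonical for some $\delta>0$. Fix $\varepsilon<\delta/(d+1)$.

Let $v$ be the valuation of a divisor over $Q$, and assume that it is non-negative on $\cA_\varepsilon[\Phi]$. Then $v(D_+)\geq v(Z)$, so its log discrepancy satisfies $a_Q(v)\geq(1+\delta)v(Z)$. By \eqref{eq:div} and Lemma~\ref{lem:epsilon},
\[ 1+\ord_v(d\theta)^d=a_Q(v)-v(Z)-(d+1)v(H_\infty)>0. \]
This includes the case $v(Z)=0$, in which $v(H_\infty)=0$. The sign of $1+\ord_v$ of a top form is unchanged by finite extensions of the function field. So Lemma~\ref{lem:closure} applies to $T^*C^\circ$.

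The form $d\theta$ extends to a symplectic form on $W_\reg$. It extends further to any resolution because $W$ is canonical \cite{GKKP}.
\end{proof}

\subsection{The fibre over the vertex}
Let $p\colon W\to C$ be the projection. The zero section shows that $p^{-1}(o)\neq\emptyset$. Choose $m>0$ such that $R_m$ has no common zero on $C^\times$. Blow up the ideal $R_m\cA$ on $W$, and let $W_A$ be the normalisation of the result in $\C(Q)$.

The normalisation in $\C(\widehat A)$ of the corresponding blow-up of $C$ is $\Tot(M^{-1})$. So $W_A$ maps to $\Tot(M^{-1})$, and it is finite over $W\times A$. By Lemma~\ref{lem:epsilon} with $\varepsilon\to0$, no divisor of $W_A$ has its centre in $H_\infty$. Since $Q^\circ$ is affine over $\Tot(M^{-1})$, we obtain a birational morphism
\[ \psi\colon W_A\longrightarrow Q^\circ. \]
The preimage of $p^{-1}(o)$ in $W_A$ is the divisor $\psi^{-1}(Z)$. We call its components \emph{exceptional divisors}. For an abelian subvariety $A'\subset A$, we write $A'^\perp\subset H^0(A,\Omega^1_A)$ for the space of forms that vanish on $A'$.

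\begin{lem}\label{lem:exceptional}
Let $E$ be an exceptional divisor, let $\Lambda\subset W$ be its image, and let $c\geq2$ be the codimension of $\Lambda$. Then $\Lambda$ meets $W_\reg$, and there is an abelian subvariety $A_E\subset A$ of dimension $c-1$ with the following properties.
\begin{enumerate}
\item The set $\psi(E)$ is dense in $A\times A_E^\perp\subset T^*A\subset Z$. Each component of a general fibre of $E\to\Lambda$ maps onto a set of the form $(x+A_E)\times\{\xi\}$.
\item Let $D\subset\widehat A$ be an invariant prime divisor that dominates $A/A_E$. At the generic point of $D$, every $\xi\in A_E^\perp$ is a section of $\pi^*\Omega^1_C\subset\Omega^1_{\widehat A}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be a component of a general fibre of $E\to\Lambda$. It is projective of dimension $c-1\geq1$ and finite over $A$, and $\tau$ is constant on it. If this constant were non-zero, $\psi$ would give a holomorphic connection on the pullback of $M$ to the normalisation of a curve in $F$. This is impossible because $M$ is ample. Hence $\tau|_E=0$ and $\psi(E)\subset T^*A$. The second component $\xi\in H^0(A,\Omega^1_A)$ of $\psi$ is constant on $F$.

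Let $r$ be the fibre coordinate of a local trivialisation of $M^{-1}$. On $Q^\circ$ we can write $\theta=\theta_0+\tau\,dr/r$, where $\theta_0$ is regular and restricts to the Liouville form $\theta_A$ on $T^*A$. As $\tau$ vanishes on $E$, the form $\tau\,dr/r$ is regular at the generic point of $E$ and restricts to zero on $E$. Therefore
\[ \theta|_E=\psi^*\theta_A. \]
But $\theta$ is a reflexive form on $W$, and $F$ is contracted in $W$, so $\theta|_F=0$. Thus $\xi$ vanishes on the image of $F$ in $A$. It then vanishes on the abelian subvariety $A_E$ generated by the differences of points of this image. There are only countably many abelian subvarieties, so $A_E$ does not depend on the general $F$.

It follows that $\psi(E)\subset A\times A_E^\perp$, and that $d\theta|_E$ is pulled back from $T^*(A/A_E)$. By Lemma~\ref{lem:rank},
\[ 2(d-c)\leq\operatorname{rank}(d\theta|_E)\leq2(n-\dim A_E)\leq2(n-c+1)=2(d-c). \]
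So equality holds throughout. Hence $\Lambda$ meets $W_\reg$, the variety $F$ maps onto a coset of $A_E$, and $E$ dominates $T^*(A/A_E)$. This proves (1).

For (2), let $\eta\in\cA$ be a homogeneous vector field on $C$, of weight $j$. The rational function $\eta/r^j$ on $N$ is regular over a dense open subset of $A$. By (1), every exceptional divisor dominates $A$, so this function has no pole along any of them. It has no other poles on $W_A$, because $\eta\in\cA$. It is therefore regular on the part of $W_A$ over the trivialising open set.

Restricting to $F$ and using the normality of $x+A_E$, we find that $\langle\xi,\eta\rangle/r^j$ has no poles on a general coset $x+A_E$, for general $\xi\in A_E^\perp$. So it has no pole along a divisor that dominates $A/A_E$. By linearity this holds for every $\xi\in A_E^\perp$. The fields $\eta$ generate $T_C$, and (2) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}
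We claim that $c=d$ for every exceptional divisor. Granting this, $p^{-1}(o)$ has dimension $d$ and contains a smooth point $w$ of $W$. A general smooth germ of dimension $d$ through $w$ meets $p^{-1}(o)$ only in $w$. It is therefore finite and surjective over $(C,o)$, and Theorem~\ref{thm:Gurjar} concludes the proof.

Suppose then that $c<d$ for some $E$. Let $\wt W$ be the normalisation of $W_A$ in the function field of $\wt C\times_CT^*C^\circ$. It carries an action of $\Gamma$ and maps equivariantly to $\wt A$. Choose a prime divisor $\wt E\subset\wt W$ over $E$. We call \emph{leaves} the images in $\wt A$ of the components of the general fibres of $\wt E\to\Lambda$. They have dimension $c-1$, where $0<c-1<n$.

For $\gamma\in\Gamma$, the divisor $\gamma\wt E$ lies over an exceptional divisor with the same image $\Lambda$. Let $A_\gamma$ be the associated abelian subvariety. By Lemma~\ref{lem:exceptional}(1), the leaves cover a dense subset of $\wt A$, and $a\gamma$ maps each of them onto a coset of $A_\gamma$. So they are the general leaves of a foliation $\cF$, and $\gamma\cF$ is the foliation defined by $\wt A\xrightarrow{a}A\to A/A_\gamma$.

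Let $\gamma\neq1$ fix pointwise a prime divisor $D\subset\wt C^\times$, with image $\overline D\subset\wt A$. We show that $\gamma\cF=\cF$.

\emph{Case 1: $a(\overline D)$ does not dominate $A/A_1$.} Then $a(\overline D)$ is invariant under $A_1$. A general point $y\in\overline D$ lies on a component $F_0$ of a limit of leaves. It has dimension $c-1$, so $a(F_0)$ is a coset of $A_1$ and $a\gamma(F_0)$ is a coset of $A_\gamma$. In particular $a(F_0)\subset a(\overline D)$. The point $y$ lies on no other component of $a^{-1}(a(\overline D))$, so $F_0\subset\overline D$. There $a=a\gamma$, and hence $A_\gamma=A_1$.

\emph{Case 2: $a(\overline D)$ dominates $A/A_1$.} Let $\xi\in A_1^\perp$. By Lemma~\ref{lem:exceptional}(2), $a^*\xi$ is a section of $\wt\pi^*\Omega^1_C$ at the generic point of $D$. So is $\gamma^*a^*\xi$, and the two sections agree along $D$. Now $\gamma^*a^*\xi$ annihilates $\gamma^{-1}\cF$. In the frame given by the invariant forms of $A$, it is therefore a function with values in $A_{\gamma^{-1}}^\perp$. This function is regular along $\overline D$ and takes the value $\xi$ there. Hence $A_1^\perp\subset A_{\gamma^{-1}}^\perp$, and so $A_{\gamma^{-1}}=A_1$.

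Thus $\cF$ is preserved by the normal subgroup $\Gamma_0\subset\Gamma$ generated by the inertia groups of divisors. The cover $\wt C/\Gamma_0\to C$ is quasi-\'etale. By (b), every non-zero effective divisor on $\wt A/\Gamma_0$ is then ample. Pull back an effective ample divisor from $A/A_1$ to $\wt A$, and add up its translates under $\Gamma_0$. The sum is non-zero and $\Gamma_0$-invariant, hence ample. It is also disjoint from a general leaf, which is a contradiction. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cone of a lagrangian fibration}\label{section:lagr}

We now prove the first part of Theorem~B. We write $R(X,L)=\bigoplus_{k\geq0}H^0(X,L^k)$.

\begin{thm}\label{thm:quotient}
Let $X$ and $L$ be as in Theorem~A. Then $L$ is semiample, and the cone $\Spec R(X,L)$ has a quotient singularity at its vertex.
\end{thm}

\subsection{Generalities}\label{section:generalities}
Until the end of Section~\ref{section:deformations}, $X$ is a primitive symplectic variety and $L$ is a non-torsion semiample isotropic line bundle. Let $C=\Spec R(X,L)$, and let $f\colon X\to B=C^\times/\Gm$ be the associated lagrangian fibration.

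Let $P$ be the complement of the zero section in $\Tot(L^{-1})$. Evaluation of sections gives a proper equivariant map
\[ g\colon P\longrightarrow C^\times,\qquad g_*\sO_P=\sO_{C^\times}. \]
Its fibres are unramified covers of the fibres of $f$. So their components have dimension $n$ and meet $P_\reg$. In particular, $g^{-1}$ preserves codimension.

By Theorem~\ref{thm:fibr} and the vanishing of $H^1(B,\sO_B)\subset H^1(X,\sO_X)$, the group $\Cl(C)$ is torsion. Hence some $\omega_C^{[m]}$ has a homogeneous generator, say of weight $j$. We call $j/m$ the \emph{index} of $C$. The cones of Lemma~\ref{lem:linear} have index $\sum a_i/\ell>0$.

\begin{lem}\label{lem:covers}
A quasi-\'etale cover of cones $C'\to C$ induces a connected quasi-\'etale cover $X'\to X$, and $X'$ surjects onto $C'^\times/\Gm$. If the first cover is Galois, so is the second, with the same group.
\end{lem}
\begin{proof}
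Over $C^\circ$ the cover is \'etale. Its pullback to $g^{-1}(C^\circ)$ is connected, because $g$ is proper with connected fibres. So the normalisation $P'$ of $P$ in this pullback is a connected quasi-\'etale cover. The group $\Gm$ acts freely on $P'$, and we take $X'=P'/\Gm$.
\end{proof}

\subsection{Higher direct images}

\begin{prop}\label{prop:direct}
Let $\cN$ be an equivariant reflexive sheaf of rank one on $C^\times$. Let $\cM$ be the reflexive sheaf on $X$ whose pullback to $P$ is $\cM_P=(g^*\cN)^{**}$. Then
\[ R^jf_*\cM\cong\bigl((\Omega^j_\hor\otimes\cN)^{**}\bigr)_0\qquad\text{for all }j. \]
\end{prop}
\begin{proof}
Some reflexive power of $\cM$ is a power of $L$. The part of weight $k$ of $R^jg_*\cM_P$ is $R^jf_*(\cM\otimes L^k)$, which is torsion free by Theorem~\ref{thm:Kollar}.

Fix a K\"ahler class $\kappa\in H^1(X,\Omega^1_X)$. A local section of $(\Omega^j_\hor\otimes\cN)^{**}$ pulls back to a horizontal reflexive $j$-form on $P$ with values in $\cM_P$. By means of $\sigma$, we regard this form as a homomorphism from the pullback of $\Omega^j_X$ to $\cM_P$. Applying it to $\kappa^j$ defines an equivariant map
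\[ \phi^j_\cN\colon(\Omega^j_\hor\otimes\cN)^{**}\longrightarrow R^jg_*\cM_P. \]
A general fibre $F$ of $g$ is an abelian variety. There $\phi^j_\cN$ is, up to a non-zero constant, the $j$-th exterior power of the isomorphism $H^0(F,T_F)\to H^1(F,\sO_F)$ given by $\kappa$.

Take the cup product with $\phi^{n-j}_{\cN^*}$, and then the trace $R^ng_*\sO_P\cong R^ng_*\omega_P\to\omega_{C^\times}$. This gives a map
\[ R^jg_*\cM_P\longrightarrow\mathcal{H}om\bigl(\Omega^{n-j}_\hor\otimes\cN^*,\,\Omega^n_\hor\bigr)=(\Omega^j_\hor\otimes\cN)^{**}. \]
Its composite with $\phi^j_\cN$ is, generically and hence everywhere, multiplication by a non-zero constant multiple of $\int_F\kappa^n$. So $\phi^j_\cN$ is split injective. Its cokernel is a torsion direct summand of a torsion free sheaf, and is therefore zero. It remains to take the parts of weight zero.
\end{proof}

\begin{lem}\label{lem:vanishing}
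We have $H^j(X,L)=H^0(B,(\Omega^j_\hor)_1)$ for all $j$. If $C$ has positive index, then $H^1(B,(T_{C^\times})_0)=0$.
\end{lem}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:direct} with $\cM=L$, Theorem~\ref{thm:Kollar} and the Leray spectral sequence.

For the second, note that $T_\hor=(\Omega^{n-1}_\hor\otimes\cN)^{**}$ with $\cN=\omega_{C^\times}^*$. As the index is positive, a power of the corresponding sheaf $\cM$ is a positive power of $L$. Hence $H^1(B,(T_\hor)_0)=H^1(B,R^{n-1}f_*\cM)=0$. Finally, $(T_{C^\times})_0$ is an extension of $(T_\hor)_0$ by $\sO_B$, and $H^1(B,\sO_B)=0$.
\end{proof}

\subsection{Deformations}\label{section:deformations}
Let $(\cX,\cL)$ be the universal family over $S=\Deflt(X,L)$. By Theorem~\ref{thm:fibr}(2), after shrinking $S$, some power $\cL^m$ is globally generated. So each fibre $(X_s,L_s)$ has a cone $C_s$.

\begin{prop}\label{prop:rigid}
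After shrinking $S$, the index of $C_s$ does not depend on $s$. If it is positive, then, after shrinking again, $R(X_s,L_s)\cong R(X,L)$ as graded rings for all $s\in S$.
\end{prop}
\begin{proof}
Let $\cP\to\cX$ be the relative version of $P$. Generating sections of $\cL^m$ give a proper equivariant map $\cP\to S\times(\C^r\setminus\{0\})$. Let $\cP\to\cC$ be its Stein factorisation. Then $\cC$ is normal, and $\cB=\cC/\Gm$ is projective over $S$.

Let $z\in\cC$ lie over the reference point. The fibre of $\cP$ over $z$ has dimension $n$ and contains a point at which $\cP\to S$ is smooth. Through this point choose a germ $\Sigma\subset\cP$, smooth of relative dimension $n+1$ over $S$, that meets the fibre in no other point. Then $\Sigma\to(\cC,z)$ is finite and surjective, say of degree $e$. A vector field on $S$ lifts to a vector field $\partial$ on $\Sigma$. The derivation $\frac1e\operatorname{Tr}\circ\,\partial$ of $\sO_{\cC,z}$ is again a lift.

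Integrating such lifts, we see that $\cC\to S$ is locally trivial after shrinking $S$. Its fibres are therefore normal, and they are the spaces $C_s^\times$. Moreover, a reflexive power of $\omega_{\cC/S}$ is invertible, commutes with restriction to the fibres, and descends to a line bundle on $\cB$. The degree of this line bundle on the fibres is constant. Hence so is the index.

The local lifts also give an exact sequence
\[ 0\longrightarrow(T_{\cC/S})_0\longrightarrow(T_\cC)_0\longrightarrow\sO_\cB\otimes T_S\longrightarrow0 \]
on $\cB$. By local triviality, its first term is flat over $S$ with central fibre $(T_{C^\times})_0$. If the index is positive, Lemma~\ref{lem:vanishing} shows that the first direct image of this term on $S$ vanishes near the reference point. So the coordinate vector fields of $S$ lift to $\Gm$-invariant vector fields on $\cC$. Since $\cB\to S$ is proper, their flows give equivariant isomorphisms $C_s^\times\cong C^\times$. These identify the functions of each weight.
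\end{proof}

\subsection{Proof of Theorem~\ref{thm:quotient}}

\begin{lem}\label{lem:second}
Let $X$ and $L$ be as in Theorem~A, with $X$ terminal and $\Q$-factorial. There are points $s\in\Deflt(X,L)$, arbitrarily close to the reference point, such that $X_s$ is projective of Picard rank two and its nef cone is spanned by $L_s$ and a second isotropic line bundle.
\end{lem}
\begin{proof}
Let $\lambda\in H^2(X,\Z)$ be the primitive class on the ray of $L$, and let $\kappa$ be a K\"ahler class. Let $N$ be the constant of Theorem~\ref{thm:walls}. Choose an odd prime $p>N$ that does not divide the discriminant of $q$.

Modulo $p$, the quadratic space $\lambda^\perp/\lambda$ has dimension $b_2(X)-2\geq3$, so it has a non-zero isotropic vector. Hence $H^2(X,\Z)/p$ contains a totally isotropic plane $\langle\bar\lambda,\bar x\rangle$. Choose a lift $x$ of $\bar x$ whose ray is close to that of $\kappa$, and let $\Pi$ be the saturation of $\langle\lambda,x\rangle$. Then $\Pi$ has signature $(1,1)$. Its reduction modulo $p$ is the chosen plane, so $q(\Pi)\subset p\Z$.

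The period of $X$ is orthogonal to $\lambda$ and $\kappa$, so $\Pi^\perp$ contains nearby periods. A very general one gives a point $s$ with $\Pic(X_s)=\Pi$, and $X_s$ is projective. The lattice $\Pi$ has no class of square in $[-N,0)$. So the nef cone of $X_s$ is the closed positive cone. One of its boundary rays is spanned by $L_s$, and hence the other is rational too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Running the relative minimal model program on a projective resolution \cite[Theorem~1.4]{DHP} gives a $\Q$-factorial terminalisation of $X$. It is an isomorphism over $X_\reg$. So its quasi-\'etale covers are bimeromorphic to quasi-\'etale covers of $X$, and it is again irreducible symplectic. Passing to it does not decrease $b_2$, and it affects neither $R(X,L)$ nor the semiampleness of $L$. We may thus assume that $X$ is terminal and $\Q$-factorial.

\emph{Step 1.} Let $s$ be as in Lemma~\ref{lem:second}. We show that $C_s$ has a quotient singularity at its vertex. By Theorem~\ref{thm:semiample}(1), both rays of the nef cone of $X_s$ define lagrangian fibrations. Let $A$ be a general fibre of the second one. The sum of generators of the two rays is ample, so $M=L_s|_A$ is ample. Restricting $g$ gives a finite surjective equivariant map $\pi\colon\widehat A\to C_s^\times$. We check the hypotheses of Theorem~\ref{thm:cone}.

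Suppose that $\pi$ is quasi-\'etale. The norm of the invariant volume form of $\widehat A$ then shows that $C_s$ has index zero. So $\Omega^n_\hor$ pulls back to a rank one reflexive subsheaf of $\Omega^{[n]}_{X_s}$ with a trivial reflexive power. On the associated quasi-\'etale cover we obtain a non-zero reflexive $n$-form whose kernel contains the tangent spaces of the fibres. Such a form is not a multiple of a power of $\sigma$. This contradicts the irreducibility of $X_s$, and (a) follows.

Let $C'\to C_s$ be a quasi-\'etale cover of cones. By Lemma~\ref{lem:covers}, $B'=C'^\times/\Gm$ is the image of an irreducible symplectic variety. Theorem~\ref{thm:fibr}(1), applied to the Stein factorisation, shows that $\Cl(B')_\Q$ has dimension one. This gives (b).

\emph{Step 2.} We show that $L$ is semiample. Let $k$ be sufficiently divisible. By Theorem~\ref{thm:fibr}(2) at the point $s$, the number $h^0(X_s,L_s^k)$ is the generic value of $h^0$ on the connected manifold $\Deflt(X,L)$. By semicontinuity, $h^0(X,L^k)\geq h^0(X_s,L_s^k)$. So $L$ has Iitaka dimension at least $n$, and Theorem~\ref{thm:semiample}(2) applies.

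\emph{Step 3.} We can now apply Proposition~\ref{prop:rigid} to $(X,L)$. By Step~1, there are points $s$ arbitrarily close to the reference point for which $C_s$ has a quotient singularity, and hence positive index. Therefore $C$ has positive index, and $C\cong C_s$ for such a point $s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Descent and global generation}\label{section:main}

Let $X$ and $L$ be as in Theorem~A. By Theorem~\ref{thm:quotient} we can write $C=\C^{n+1}/G$, with $a_0,\dots,a_n$ and $\ell$ as in Lemma~\ref{lem:linear}. Let $T=\Gm$ act on $\C^{n+1}$ with weights $a_i$, so that $t\in T$ induces the action of $t^\ell$ on $C$. Each $\gamma\in G$ becomes diagonal after a graded linear change of variables. We write $\lambda_i(\gamma)$ for its eigenvalue on the $i$-th variable.

\subsection{The Euler characteristic}
The next result completes the proof of Theorem~B.

\begin{prop}\label{prop:weights}
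Every $a_i$ divides $\ell$, and $\lambda_i(\gamma)^{\ell/a_i}=1$ for all $i$ and all $\gamma\in G$.
\end{prop}
\begin{proof}
Let $V^j$ be the space of polynomial $j$-forms of degree $\ell$ on $\C^{n+1}$, where $\deg dx_i=a_i$. Let $K^j\subset V^j$ be the kernel of the contraction with $\sum a_ix_i\partial_i$. The map $\C^{n+1}\to C$ is quasi-\'etale, so Lemma~\ref{lem:vanishing} gives
\[ H^j(X,L)=(K^j)^G. \]
The Koszul complex is exact in positive degree. Hence $[V^j]=[K^j]+[K^{j-1}]$ in the representation ring of $G$, and
\[ \sum_j(-1)^j[K^j]=-\sum_j(-1)^jj\,[V^j]. \]
Put $z_i=\lambda_i(\gamma)t^{a_i}$. The trace of $\gamma$ on the right hand side is the coefficient of $t^\ell$ in
\[ -\frac{\partial}{\partial y}\Big|_{y=1}\ \prod_{i=0}^n\frac{1-yz_i}{1-z_i}=\sum_{i=0}^n\frac{z_i}{1-z_i}. \]
Averaging over $G$ and using \eqref{eq:chi}, we find
\[ n+1=\chi(X,L)=\frac1{|G|}\sum_{\gamma\in G}\ \sum_{i\,:\,a_i\mid\ell}\lambda_i(\gamma)^{\ell/a_i}. \]
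Each inner sum consists of at most $n+1$ roots of unity. So each has exactly $n+1$ terms, and all of them are equal to $1$.
\end{proof}

We divide $a_0,\dots,a_n$ and $\ell$ by $\gcd(a_0,\dots,a_n)$, so that $T$ acts faithfully from now on. The subgroup $\mu_\ell\subset T$ acts trivially on $C$, so it is a central subgroup of $G$.

\subsection{Proof of Theorem~A}\label{section:proof A}
(1) We show that $\Gm$ acts freely on $C^\times$. Suppose that $t^\ell$ fixes the image of a non-zero vector $u\in\C^{n+1}$. Then $t\cdot u=\gamma\cdot u$ for some $\gamma\in G$. Diagonalise $\gamma$ and choose $i$ with $x_i(u)\neq0$. We get $t^{a_i}=\lambda_i(\gamma)^{-1}$, and so $t^\ell=1$ by Proposition~\ref{prop:weights}.

It follows that $C^\times\to B$ is a $\Gm$-torsor, and that $\sO_B(1)=(\sO_{C^\times})_1$ is an ample line bundle. The equivariant map $g\colon P\to C^\times$ identifies $P$ with the pullback of this torsor. Hence $L=f^*\sO_B(1)$.

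(2) The group $T/\mu_\ell=\Gm$ acts on $\C^{n+1}/\mu_\ell$. So $\C^{n+1}/\mu_\ell\to C$ is a quasi-\'etale Galois cover of cones, with group $G/\mu_\ell$. By Lemma~\ref{lem:covers}, $G/\mu_\ell$ is a quotient of $\pi_1(X_\reg)$.

If this group is cyclic, then $G$ is abelian, because $\mu_\ell$ is central. We can then choose variables in which all of $G$ is diagonal. By Proposition~\ref{prop:weights}, the monomials
\[ x_0^{\ell/a_0},\ \dots,\ x_n^{\ell/a_n} \]
are $G$-invariant of degree $\ell$. They are sections of $L$ without common zeros.

(3) If $X_\reg$ is simply connected, the previous argument gives $G=\mu_\ell$. Pull back the cover $\C^{n+1}\to C$ along $g$ and normalise. Outside codimension two in $X$, the result is a $T$-torsor whose quotient by $\mu_\ell$ is $P$. Its functions of weight one therefore define a reflexive sheaf $\cM$ of rank one on $X$ with $\cM^{[\ell]}\cong L$.

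The hypothesis on $L$ gives $\ell=1$, and then all $a_i$ are equal to $1$. So $R(X,L)$ is the standard graded polynomial ring in $n+1$ variables, and $(B,\sO_B(1))=(\P^n,\sO_{\P^n}(1))$. \qed

\begin{rem}\label{rem:OR}
Let $X$ and $L$ be as in \cite[Theorem~A]{OR}. Then $b_2(X)=23$, and $X_\reg$ is simply connected \cite[Section~3]{PR}. Suppose that $L$ is an $r$-th power in $\Cl(X)$. Then $c_1(L)$ vanishes in $H^2(X_\reg,\Z/r)$, and this condition is preserved in locally trivial families. By \cite[Proposition~6.2]{OR}, we may test it on a primitive line bundle on a moduli space $M_v$, which is locally factorial \cite{KLS}. The Kummer sequence embeds $\Pic(M_v)/r=\Pic((M_v)_\reg)/r$ in $H^2((M_v)_\reg,\Z/r)$, so $r=1$. Thus Theorem~A(3) applies to $(X,L)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}\label{section:examples}

The following examples prove Theorem~C. In both of them, $E$ is an elliptic curve with origin $0$.

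\begin{exmp}\label{ex:Kummer}
Let $Y$ be the generalised Kummer fourfold of $E\times E$. The first projection induces a lagrangian fibration $Y\to|3\cdot0|\cong\P^2$. The group $\Gamma=E[3]\times\{0\}$ acts on $Y$ by translations. This action is symplectic, and it is trivial on $H^2(Y,\Q)$. Since $Y$ is simply connected, $X=Y/\Gamma$ is an irreducible symplectic variety with $b_2(X)=7$ and $\pi_1(X_\reg)=\Gamma\cong(\Z/3)^2$.

On $\P^2$, the group $\Gamma$ acts through the Heisenberg group of order $27$. This group is generated by the cyclic permutation of the coordinates and by $\operatorname{diag}(1,\zeta,\zeta^2)$, where $\zeta$ is a primitive cube root of unity. It has exponent $3$. So $\sO_{\P^2}(3)$ has a $\Gamma$-linearisation for which all stabilisers act trivially on the fibres, and it descends to an ample line bundle on $\P^2/\Gamma$.

The pullback $L$ of this line bundle to $X$ is nef and isotropic. Its sections are the invariant cubics:
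\[ H^0(X,L)=\langle x^3+y^3+z^3,\ xyz\rangle. \]
They all vanish at $(1:-1:0)$, so $L$ is not globally generated.
\end{exmp}

\begin{exmp}\label{ex:torus}
Put $A=E\times E$. The alternating group $\mathfrak A_4$ acts on $A^3$ by cyclic permutations and even sign changes. Let $\epsilon\in\{0\}\times E$ be a point of order two, and let $t$ be the translation by $(\epsilon,\epsilon,\epsilon)$. It commutes with $\mathfrak A_4$. Put
\[ X=A^3/(\mathfrak A_4\times\langle t\rangle). \]
The three-dimensional representation of $\mathfrak A_4$ is irreducible and orthogonal. Hence $X$ is a primitive symplectic sixfold with $b_2(X)=b_2(A)=6$.

Every $\gamma\in\mathfrak A_4$ leaves invariant a homomorphism $A^3\to A$ of the form $u_i$ or $\pm u_1\pm u_2\pm u_3$. The translation $t$ changes the value of this homomorphism by $\epsilon$, so $\gamma t$ has no fixed point. The double cover $A^3/\mathfrak A_4\to X$ is therefore \'etale, and it defines a line bundle $L_0$ of order two on $X$.

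The first projection $A\to E$ induces a lagrangian fibration $f\colon X\to B=E^3/\mathfrak A_4$, with general fibre $E^3/\langle t\rangle$. Over this fibre the double cover is connected, so $L_0$ is non-trivial on it. For any ample $H\in\Pic(B)$, the line bundle $L=f^*H\otimes L_0$ is nef, isotropic and non-torsion. It is non-trivial on the general fibre of $f$. In particular it is not pulled back from $B$, and $H^0(X,L)=0$.
\end{exmp}

\end{document}
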